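# The sharp field-size threshold for the Minkowski length bound on toric surface codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soprunov and Soprunova bounded the minimum distance of the toric code of a lattice polygon in terms of its Minkowski length $L$. Their threshold on the field size $q$ has order $L^4$ for dilates of a fixed polygon. We prove their bounds for every polygon as soon as $q>\max\{L+1,21\}^2$. The threshold $(L+1)^2$ is sharp: a Hermitian curve violates the bound at $q=(L+1)^2$ whenever $L+1\ge3$ is a prime power. Over prime fields we show that a threshold linear in $L$ is both sufficient and necessary.

## 1. Introduction

Let $\mathbb F_q$ have characteristic $p$, and put $n=q-1$. For a nonzero Laurent polynomial $f(x,y)$, let $P_f$ be its Newton polygon and $Z(f)$ its number of zeros in $(\mathbb F_q^*)^2$. For a convex lattice polygon $P$, possibly a point or a segment, let $\mathcal L(P)$ be the space of Laurent polynomials over $\mathbb F_q$ with exponents in $P$. If $P\subset[0,q-2]^2$, evaluation on $(\mathbb F_q^*)^2$ gives the toric code $\mathcal C_P$. Its minimum distance is
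$$d(\mathcal C_P)=(q-1)^2-\max_{0\ne f\in\mathcal L(P)}Z(f).$$

The (full) *Minkowski length* $L=L(P)$ is the largest number of lattice polygons of positive dimension whose Minkowski sum lies in $P$. A sum with $L$ such summands is a *maximal decomposition*. An *exceptional triangle* is one that is lattice equivalent to
$$T_0=\operatorname{conv}\{(1,0),(0,1),(-1,-1)\}.$$
We write $A$ for the area of $P$ and $w_P(u)=\max_P u-\min_P u$ for its width with respect to a linear form $u$. The *lattice width* is $w(P)=\min_{0\ne u\in\mathbb Z^2}w_P(u)$.

We say that **the Minkowski bounds hold** for $(P,q)$ if every nonzero $f\in\mathcal L(P)$ satisfies
$$Z(f)\le L(q-1)+\lfloor2\sqrt q\rfloor-1,\tag{B1}$$
and, when no maximal decomposition in $P$ has an exceptional summand, also
$$Z(f)\le L(q-1).\tag{B2}$$
For codes these read $d(\mathcal C_P)\ge(q-1)^2-L(q-1)-\lfloor2\sqrt q\rfloor+1$ and $d(\mathcal C_P)\ge(q-1)^2-L(q-1)$.

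### Previous results

Little and Schenck [LS] related $d(\mathcal C_P)$ to Minkowski sums in $P$ for $q\ge(4I+3)^2$, where $I$ is the number of interior lattice points. Soprunov and Soprunova [SS, Theorem 2.5] proved

- (B1) for $q\ge\max\{23,(c+\sqrt{c^2+5/2})^2\}$, where $c=A/2-L+9/4$;
- (B2) for $q\ge\max\{37,(c+\sqrt{c^2+2})^2\}$, where $c=A/2-L+11/4$.

To my knowledge these are still the best thresholds for general polygons. Later work treats three-dimensional polytopes [MSS] and special families of polygons [GHJPT].

### New results

Put $\mu=\min\{L+1,\,w(P)\}$.

**Theorem 1.** *The Minkowski bounds hold for $(P,q)$ in each of the following cases:*

- (a) $q>\max\{\mu,21\}^2$;
- (b) $q$ *is not a square,* $q>21\max\{\mu,21\}$*, and* $pq\ge2\mu^2$;
- (c) $\sqrt q\ge\frac43\mu+7$.

*In particular, if $L\ge20$, they hold for all $q>(L+1)^2$ and for all primes $q>21(L+1)$.*

**Theorem 2 (sharpness).**

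1. *For every square $q\ge9$ there is a triangle $P\subset[0,q-2]^2$ with $q=(L+1)^2$ for which (B1) fails.*
2. *For every $q\equiv5\pmod 8$ with $q\ge29$, and so for infinitely many primes, there is a triangle $P\subset[0,q-2]^2$ with $q=(8L+7)/3$ for which (B1) fails.*

Between the linear and the quadratic threshold the bounds can fail, but only by a controlled amount.

**Theorem 3.** *If $q>21\max\{\mu,21\}$, the Minkowski bounds hold after adding $2A$ to their right-hand sides. The coefficient $2$ cannot be lowered.*

For example, $P=20T_0$ has $L=30$ and $A=600$. The theorem of [SS] requires $q>296{,}000$. Theorem 1 requires $q>961$, or $q>651$ if $q$ is prime. Section 6 gives a general comparison and lists what remains open.

### Method

The proof in [SS] rests on the Weil bound. We supplement it with the Frobenius–Wronskian method of Stöhr and Voloch [SV], applied to the functions $1,x,y,xy$ in suitable monomial coordinates. This shows that, above the linear threshold, every offending curve is Frobenius nonclassical. We then compare the degree of such a curve with the Minkowski length of its Newton polygon.

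## 2. Lattice polygons

Both $L$ and the area are monotone under inclusion and superadditive under Minkowski sums. We also have
$$L\cdot w(P)\le2A.\tag{1}$$
Indeed, $P$ contains a sum of $L$ primitive segments $E_i$. With the mixed area $V$ normalized by $V(P,P)=2A$, we get $2A\ge\sum V(P,E_i)\ge L\,w(P)$.

**Lemma 4.** *Let $e$ be a primitive vector and $k$ a positive integer. If $P$ contains a real translate of $[0,ke]$, then $L(P)\ge k$.*

*Proof.* The length of the chords of $P$ parallel to $e$ is a piecewise linear function of their position, with breaks only at vertices. So some longest chord has a vertex as an endpoint. That chord contains a lattice translate of $[0,ke]$. ∎

**Lemma 5.** *Let $h$ be a norm on $\mathbb R^2$. Suppose that for every basis $(u,v)$ of $\mathbb Z^2$ there is a real $s$ with $h(v+su)<1$. Then some basis $(a,b)$ of $\mathbb Z^2$ has $h(a)+h(b)<8/3$.*

*Proof.* Let $u$ be a shortest nonzero lattice vector. Complete it to a basis $(u,v)$ with $h(v+su)<1$ for some $0\le s<1$. One of $v$ and $v+u$ has norm less than $1+h(u)/2$, so we are done if $h(u)\le1$. Assume from now on that all nonzero lattice vectors have norm greater than $1$. In particular $s>0$.

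*Claim. The conclusion holds if there are a basis $(a,b)$ and numbers $0\le\alpha\le1$, $\beta\ge0$ such that $X=b+\alpha a$ and $Y=a-\beta b$ have norm less than $1$.*

Put $D=1+\alpha\beta$. Then $Da=\beta X+Y$ and $Db=X-\alpha Y$. From $1<h(b)<(1+\alpha)/D$ we get $\beta<1$.

If $\alpha,\beta\le2/3$, then
$$h(a)+h(b)<\frac{2+\alpha+\beta}{D}\le\frac83.$$
The last inequality says $3\alpha+3\beta-8\alpha\beta\le2$. It is affine in each variable and holds at the four corners of $[0,2/3]^2$.

If $\alpha\ge2/3$, then
$$h(a)+h(a+b)<\frac{3+2\beta-\alpha}{D}\le\frac{7/3+2\beta}{1+2\beta/3}\le\frac83.$$
If $\beta\ge2/3$, then likewise $h(b)+h(b-a)<(3+2\alpha-\beta)/D\le8/3$. This proves the claim.

Now choose $t,r$ with $h(u+tv)<1$ and $h(u-r(u+v))<1$. If $t\le0$, apply the claim with $(a,b,\alpha,\beta)=(u,v,s,-t)$. If $r\le0$, apply it with $(-u,u+v,1-s,-r)$. If $t\ge1$ or $r\ge1$, convexity gives $h(u+v)<h(u)$ or $h(v)<h(u)$ respectively, contrary to the choice of $u$. So we may assume $r,s,t\in(0,1)$.

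Put $a_0=u$, $a_1=u+v$, $a_2=v$ and $a_{i+3}=-a_i$, so that $a_{i-1}+a_{i+1}=a_i$. Each open segment $(a_i,a_{i+1})$ contains a point of norm less than $1$. Hence there are $\rho_i=\rho_{i+3}>0$ with $h(a_i+\rho_ia_{i+1})<1+\rho_i$. From
$$(1+\rho_{i-1}+\rho_i^{-1})\,a_i=(a_{i-1}+\rho_{i-1}a_i)+\rho_i^{-1}(a_i+\rho_ia_{i+1})$$
we get $h(a_i)<1+\rho_i/D_i$, where $D_i=1+\rho_i+\rho_{i-1}\rho_i$. The identity familiar from Routh's theorem,
$$1-\sum_{i=0}^2\frac{\rho_i}{D_i}=\frac{(\rho_0\rho_1\rho_2-1)^2}{D_0D_1D_2},$$
now gives $h(a_0)+h(a_1)+h(a_2)<4$. The two shortest of $a_0,a_1,a_2$ form the required basis. ∎

**Lemma 6.** *Let $P$ be two-dimensional, with $I$ interior lattice points, and put $m=L(P)+1$.*

1. *Some basis $(a,b)$ of $\mathbb Z^2$ has $w_P(a)+w_P(b)<8m/3$. In particular $w(P)<4m/3$.*
2. *We have $|P\cap\mathbb Z^2|\le\frac23m^2+m-\frac23$. Consequently*
$$2I\le\tfrac43m^2+2m-\tfrac{22}3,\qquad 6A\le4m^2+6m-19.\tag{2}$$

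The bound on $w(P)$ alone also follows from a theorem of Bárány and Füredi [BF]. Part 2 sharpens the usual bound $|P\cap\mathbb Z^2|\le m^2$ (see [MSS]).

*Proof.* 1. Given a basis $(u,v)$, let $e$ be the lattice vector with $\langle u,e\rangle=0$ and $\langle v,e\rangle=1$. By Lemma 4, $me\notin P-P$. So some linear form $\ell$ satisfies $\ell(me)>\max_{P-P}\ell=w_P(\ell)$. After scaling so that $\ell(e)=1$, we have $\ell=v+su$ for some $s$, and $w_P(\ell)<m$. Apply Lemma 5 to $h=w_P/m$.

2. We show by induction on $m$, allowing degenerate polygons, that $X=P\cap\mathbb Z^2$ satisfies
$$|X|\le N(m):=-1+\sum_{j=1}^m\lceil4j/3\rceil.$$
For $m=1$ the polygon is a point. Otherwise choose a primitive $e$ in the kernel of a form attaining the lattice width, and put $X'=\{z\in X:z+e\in X\}$.

The difference $|X|-|X'|$ is the number of lines parallel to $e$ that meet $X$. It is at most $w(P)+1\le\lceil4m/3\rceil$. If $X'\ne\emptyset$, then $\operatorname{conv}X'+[0,e]\subset P$, so $L(\operatorname{conv}X')\le L(P)-1$. In either case $|X'|\le N(m-1)$, which completes the induction.

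The differences $\lceil4j/3\rceil-4j/3$ are $\frac23,\frac13,0$ periodically. Hence
$$N(m)\le\tfrac23m(m+1)+\tfrac{m+1}3-1=\tfrac23m^2+m-\tfrac23.$$
Finally $I\le|X|-3$, and $2A\le2|X|-5$ by Pick's formula. ∎

**Lemma 7.** *Let $P$ be a lattice polygon in the triangle $\{(i_0,i_1,i_2):i_j\ge0,\ i_0+i_1+i_2=d\}$. Put $c_j=d-\max_Pi_j$ and $c=\max_jc_j$. Then $L(P)\ge d-2c$.*

*Proof.* We may assume $\alpha:=d-2c>0$. Let $M$ be a $3\times3$ matrix whose $j$-th row is a vertex of $P$ with $i_j=d-c_j$, and let $T\subset P$ be the convex hull of the rows.

The rows of $M$ sum to $d$. So its eigenvalues are $d,\lambda_1,\lambda_2$, where
$$|\lambda_1\lambda_2|=|\det M|/d=2\operatorname{area}(T),\qquad\lambda_1+\lambda_2=2d-\textstyle\sum c_j\ge2d-3c.$$
By Gershgorin's theorem, every real eigenvalue is at least $\alpha$. Thus $(\lambda_1-\alpha)(\lambda_2-\alpha)\ge0$, whether the $\lambda_i$ are real or complex conjugate. It follows that
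$$2\operatorname{area}(T)\ge\alpha(\lambda_1+\lambda_2-\alpha)\ge\alpha(d-c).$$

Choose $j$ with $c_j=c$. The width of $T$ with respect to $i_j$ is at most $d-c$. Twice the area of $T$ equals this width times the length, in lattice units, of its longest chord on which $i_j$ is constant. That chord therefore has length at least $\alpha$, and Lemma 4 applies. ∎

## 3. Curves

In this section $q\ge3$, and $f\in\mathbb F_q[x^{\pm1},y^{\pm1}]$ is absolutely irreducible with two-dimensional Newton polygon $P$. Monomial changes of coordinates preserve $Z(f)$, $L$, $A$ and $w(P)$. In any such coordinates we normalize $f$ to be a polynomial divisible by neither $x$ nor $y$. Let $[0,w_1]\times[0,w_2]$ be the bounding rectangle of $P$.

Let $C$ be the smooth projective model of $f=0$ over $\overline{\mathbb F}_q$, and let $g$ be its genus. On $C$ we have $\deg x=w_2$ and $\deg y=w_1$. Let $S\subset C$ be the set of zeros and poles of $x$ and $y$.

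### Standard facts

For each $x_0\in\mathbb F_q^*$ the polynomial $f(x_0,y)$ is nonzero. Choosing coordinates with $w_2=w(P)$ gives
$$Z(f)\le w(P)\,n.\tag{3}$$
This argument also applies when $f$ has coefficients in $\overline{\mathbb F}_q$.

Consider the closure of $f=0$ in a smooth projective toric surface whose fan refines the normal fan of $P$. It has arithmetic genus $I$. Its intersection number with the toric boundary is the number $B$ of boundary lattice points of $P$ (see [Fu] and [SS, §2.2]). The Weil bound for possibly singular curves [AP] gives
$$Z(f)\le q+1+2I\sqrt q.\tag{4}$$
Also $g\le I$ and $|S|\le B$. By Pick's formula, the line bundle $\mathcal M=\Omega^1_C(S)$ satisfies
$$\deg\mathcal M\le2I-2+B=2A.\tag{5}$$
The forms $\xi=dx/x$ and $\eta=dy/y$ are regular sections of $\mathcal M$.

Finally, computing the multiplicity of the curve at the origin in two ways gives
$$\min_{(i,j)\in P}(i+j)=\sum_{Q\in C:\ x(Q)=y(Q)=0}\min\{v_Q(x),v_Q(y)\}.\tag{6}$$

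For a vector $U$ of functions, $U^{(k)}$ denotes its coordinatewise $k$-th power. A prime denotes the derivative with respect to a separating variable $t$, and $U^{[2]}$ denotes the second Hasse derivative.

Put $X=(1,x,y)$. The curve is *Frobenius nonclassical* in the coordinates $(x,y)$ if $\det(X,X^{(q)},X')=0$. Equivalently,
$$(x^n-1)\,\eta=(y^n-1)\,\xi.\tag{7}$$

### A Wronskian estimate

**Lemma 8.** *Suppose $dx\ne0$ and $dy\ne0$. Then at least one of the following holds.*

1. $3Z(f)\le(w_1+w_2)\,n+6A$.
2. *Each corner of $[0,w_1]\times[0,w_2]$ is within $\ell^1$-distance $6A/n$ of a vertex of $P$.*
3. *The curve is Frobenius nonclassical in the coordinates $(x^{\pm1},y^{\pm1})$ for some choice of signs.*

*Proof.* Put $\Phi=(1,x,y,xy)$ and $W=\det(\Phi,\Phi^{(q)},\Phi',\Phi^{[2]})$. Column operations give
$$W=\det\begin{pmatrix}x^q-x&y^q-y&(x^q-x)(y^q-y)\\x'&y'&0\\x^{[2]}&y^{[2]}&x'y'\end{pmatrix}.$$
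Therefore
$$\omega:=\frac{W\,dt^3}{x^2y^2}=(x^n-1)(y^n-1)\,\theta+\xi\eta\,\big((x^n-1)\eta-(y^n-1)\xi\big),\tag{8}$$
where
$$\theta=\frac{x'y^{[2]}-y'x^{[2]}}{xy}\,dt^3.$$

By the chain rule for Hasse derivatives, $\theta$ is independent of $t$. Take $t$ to be a local parameter at a point $Q$. Then $x'/x$ and $x^{[2]}/x$ have poles of order at most $1$ and $2$ respectively, and they are regular if $Q\notin S$. The same holds for $y$. Hence $\theta$ is a regular section of $\mathcal M^3$.

It follows that $\omega$ is a regular section of $\mathcal M^3\big(n(x)_\infty+n(y)_\infty\big)$. By (5), this bundle has degree at most $6A+(w_1+w_2)n$.

Let $Q\in C$ lie over a zero of $f$ in $(\mathbb F_q^*)^2$, singular or not, and let $t$ be a local parameter at $Q$. Since $\Phi(Q)$ has coordinates in $\mathbb F_q$ and $q\ge3$, Taylor's formula gives
$$\Phi^{(q)}\equiv\Phi(Q)\equiv\Phi-t\Phi'+t^2\Phi^{[2]}\pmod{t^3}.$$
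So $\omega$ vanishes to order at least $3$ at $Q$. If $W\ne0$, this proves alternative 1.

Now suppose that $W=0$ and that alternative 3 fails. Then $\theta\ne0$ by (7) and (8), and
$$\theta=\xi\eta\left(\frac{\xi}{x^n-1}-\frac{\eta}{y^n-1}\right).$$
At a common pole $Q$ of $x$ and $y$, the section $\theta$ of $\mathcal M^3$ therefore vanishes to order at least $n\min\{-v_Q(x),-v_Q(y)\}$. Sum over these poles and apply (6) in the coordinates $(1/x,1/y)$. This gives
$$n\big(w_1+w_2-\max_P(i+j)\big)\le3\deg\mathcal M\le6A,$$
which is alternative 2 for the corner $(w_1,w_2)$.

Inverting $x$ or $y$ multiplies $\Phi$ by a function and permutes its coordinates. By the Leibniz rule this preserves the condition $W=0$. The same argument therefore applies to the other three corners. ∎

### Frobenius nonclassical curves

Part 2 of the next lemma uses the inseparability of the Gauss map, as in Hefez and Voloch [HV]. Its consequence $d\ge\sqrt q+1$ is known, by [HV] for smooth curves and by Borges and Homma [BH] in general. We prove the finer form that we need.

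**Lemma 9.** *Suppose the curve is Frobenius nonclassical in the coordinates $(x,y)$ and has degree $d\ge2$. Let $c$ be its largest multiplicity at the three coordinate points of $\mathbb P^2$.*

1. *We have $cn\le2A$, $\ d\le L+2c$, and $Z(f)\le Ln+2A$.*
2. *There is a power $\nu$ of $p$ with $2\le\nu\le d-1$ and $q\le\nu(d-3)+2(d-1)$. In particular $q\le(d-1)^2$.*

*Proof.* 1. The functions $x,y$ generate the function field, so $\xi$ and $\eta$ are not both zero. By (7), neither is zero. Also $x^n\ne y^n$, because $P$ is two-dimensional. Rewrite (7) as
$$(x^n-1)(\xi-\eta)=(x^n-y^n)\,\xi.$$
Thus $\xi-\eta$ is a nonzero section of $\mathcal M$. At each common zero $Q$ of $x$ and $y$ it vanishes to order at least $n\min\{v_Q(x),v_Q(y)\}$. By (5) and (6), the multiplicity at the origin is at most $2A/n$.

Permutations of the homogeneous coordinates are monomial changes that preserve Frobenius nonclassicality. Hence $cn\le2A$.

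After homogenizing $f$, the three multiplicities are the numbers $c_j$ of Lemma 7. So $d\le L+2c$. Since $w(P)\le d-c$, inequality (3) gives $Z(f)\le(L+c)n\le Ln+2A$.

2. For a map $U:C\to\mathbb P^2$, put $\deg U=\deg U^*\mathcal O(1)$. The $2\times2$ Wronskians of its coordinate sections are regular sections of $U^*\mathcal O(2)\otimes\Omega_C^1$. So if $U\times U'\ne0$, then
$$\deg(U\times U')\le2\deg U+2g-2\le2\deg U+d(d-3).\tag{9}$$

Let $T$ be the tangent line $X\times X'$, scaled so that one coordinate is $1$. Then
$$T\cdot X=T\cdot X'=T\cdot X^{(q)}=0.$$
Differentiating gives $T'\cdot X=T'\cdot X^{(q)}=0$. Since $X$ and $X^{(q)}$ are independent, $T'$ is proportional to $T$. The scaling then forces $T'=0$.

As $d\ge2$, the vector $T$ is not constant. Hence $T=Y^{(\nu)}$ for a power $\nu\ge p$ of $p$ and a vector $Y$ with $Y'\ne0$. One coordinate of $Y$ is $1$, so $Y\times Y'\ne0$. Applying (9) to $X$ gives
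$$\nu\deg Y\le d(d-1).$$

For a general point $Q$, the function
$$T(Q)\cdot X=(Y(Q)-Y)^{(\nu)}\cdot X$$
vanishes to order at least $\nu$ at $Q$. It also vanishes at the Frobenius image of $Q$. Bézout's theorem gives $\nu+1\le d$.

If $\nu\ge q$, the remaining inequality is immediate. Otherwise, take the $\nu$-th root of $T\cdot X^{(q)}=0$ and differentiate. This gives $Y\cdot X^{(q/\nu)}=Y'\cdot X^{(q/\nu)}=0$, so $X^{(q/\nu)}$ is proportional to $Y\times Y'$. By (9),
$$\frac q\nu\,d\le\frac{2d(d-1)}\nu+d(d-3),$$
as required. ∎

## 4. Proof of the upper bounds

**Proposition 10.** *Let $f$ and $P$ be as in Section 3, with $L\ge2$. Put $m=L+1$, and suppose $Z(f)>Ln$.*

1. *We have $m\le w(P)$ and $\sqrt q<\frac43m+7$.*
2. *If $q>21\max\{m,21\}$, then the curve is Frobenius nonclassical in some monomial coordinates, $Z(f)\le Ln+2A$, and $q\le m^2$. If moreover $q$ is not a square, then $pq<2m^2$.*

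*Proof.* 1. The inequality $m\le w(P)$ follows from (3). By (4) and (2),
$$(m-2)q-m<2I\sqrt q\le\Big((m-2)\big(\tfrac43m+\tfrac{14}3\big)+2\Big)\sqrt q.$$
If $\sqrt q\ge9$, then $m/((m-2)\sqrt q)\le1/3$, and we obtain
$$\sqrt q<\tfrac43m+5+\frac2{m-2}.\tag{10}$$
If $\sqrt q<9$, then (10) holds trivially. This proves part 1.

2. Now $n\ge441$ and $n\ge21m$. The right side of (10) is less than $21$ for $3\le m\le11$, so $m\ge12$.

By Lemma 6, choose coordinates with $w_1+w_2<8m/3$. Since $w_1,w_2\ge m$, both are less than $5m/3$.

If $dx=0$, then $x$ is a $p$-th power, so each fibre of $x$ has at most $w_2/p$ points. Then $Z(f)<\frac56mn\le Ln$, a contradiction. Hence $dx\ne0$, and likewise $dy\ne0$. So Lemma 8 applies. We exclude its first two alternatives.

*Alternative 1.* The integer $k=3L-w_1-w_2$ exceeds $m/3-3$, so $k\ge\lfloor m/3\rfloor-2$. Alternative 1 and (2) would give
$$kn<6A\le4m^2+6m-19.$$
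This is impossible for $12\le m\le20$:

| $m$ | $kn$ is at least | $4m^2+6m-19$ is at most |
|---|---|---|
| 12–14 | 882 | 849 |
| 15–17 | 1323 | 1239 |
| 18–20 | 1764 | 1701 |

It is also impossible for $m\ge21$, because then $kn\ge7m(m-8)\ge4m^2+6m$.

*Alternative 2.* Put $b=\lfloor6A/n\rfloor$. By (2), $b\le(4m+6)/21\le m/4$. Under alternative 2, every point $z$ of $[b,w_1-b]\times[b,w_2-b]$ has a point of $P$ in each of the four closed quadrants based at $z$. No line can then strictly separate $z$ from $P$, so $z\in P$. Thus $P$ contains this rectangle, and
$$L\ge w_1+w_2-4b\ge m,$$
a contradiction.

So the curve is Frobenius nonclassical in suitable coordinates. Let $d,c,\nu$ be as in Lemma 9. That lemma gives $Z(f)\le Ln+2A$.

Suppose $q>m^2$. By (2), $cn\le2A<2m^2\le2n$, so $c\le1$ and $d\le m+1$. Then $q\le(d-1)^2\le m^2$, a contradiction. Hence $q\le m^2$.

Finally, $c\le2A/n<(4m+6)/63$. Therefore
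$$\nu<d\le m-1+2c<\tfrac87m,\qquad 2d<\tfrac{16}{147}\,q<\tfrac19q.$$
Lemma 9 gives $q<\nu d+2d$, so $q/\nu<\frac98d<\frac97m$. Both $\nu$ and $q/\nu$ are powers of $p$. If $q$ is not a square, one of them is at least $\sqrt{pq}$. Hence $pq<\frac{81}{49}m^2<2m^2$. ∎

### Proof of Theorem 1 and of the bounds in Theorem 3

Each hypothesis implies $q\ge49$. So $\delta=\lfloor2\sqrt q\rfloor-1$ satisfies $2\delta\le n$. We use two results of [SS].

- A polygon of Minkowski length $1$ is a primitive segment, a unit triangle, or an exceptional triangle [SS, Theorem 1.4].
- A polynomial whose Newton polygon is an exceptional triangle has at most $n+\delta$ zeros in $(\mathbb F_q^*)^2$ [SS, Proposition 2.1].

Factor $0\ne f\in\mathcal L(P)$ into irreducible Laurent polynomials over $\mathbb F_q$. Call a factor $\varphi$ *exceptional* if $P_\varphi$ is an exceptional triangle. Call it *bad* if it is not exceptional and $Z(\varphi)>L(P_\varphi)\,n$.

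*Bad factors.* Let $\varphi$ be bad. Its Newton polygon is not a segment, since otherwise $\varphi$ would be a univariate polynomial of degree $L(P_\varphi)$ in suitable coordinates.

Next, $\varphi$ is absolutely irreducible. Otherwise, up to a unit, it is a product of at least two conjugate absolutely irreducible polynomials. They share a Newton polygon $R$ and have the same rational zeros. Lemma 6 implies $w(R)\le2L(R)$, so (3) gives
$$Z(\varphi)\le2L(R)\,n\le L(P_\varphi)\,n.$$

A unit triangle has width $1$, so (3) also shows that $L(P_\varphi)\ge2$. Thus Proposition 10 applies to $\varphi$, with $m=L(P_\varphi)+1$. We have $m\le L+1$ and $m\le w(P_\varphi)\le w(P)$, so $m\le\mu$.

Part 1 of the proposition contradicts (c), and part 2 contradicts each of (a) and (b). So under the hypotheses of Theorem 1 there are no bad factors. Under the hypothesis of Theorem 3, a bad factor satisfies
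$$Z(\varphi)\le L(P_\varphi)\,n+2\operatorname{area}(P_\varphi),$$
and these areas sum to at most $A$. Put $E=0$ for Theorem 1 and $E=2A$ for Theorem 3.

*Exceptional factors.* Group them in pairs, with at most one left over. A sum of two exceptional triangles has lattice width at least $4$. By Lemma 6 its Minkowski length is at least $3$. The product of a pair has at most $2(n+\delta)\le3n$ zeros.

*Conclusion.* Let $R_1,\dots,R_k$ be the Newton polygons of the non-exceptional factors, of the products of the pairs, and of the leftover factor if there is one. A lattice translate of $\sum R_j$ lies in $P$, so $L':=\sum L(R_j)\le L$.

If there is no leftover factor, then $Z(f)\le L'n+E$. If there is one, then $Z(f)\le L'n+\delta+E$. This proves (B1), with $E$ added.

Moreover, $Z(f)>Ln+E$ is possible only if there is a leftover factor and $L'=L$. In that case, adding maximal decompositions in the $R_j$ produces a maximal decomposition in $P$ with an exceptional summand. This proves (B2), with $E$ added. ∎

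## 5. Sharpness

*Proof of Theorem 2, part 1.* Let $q=r^2$ with $r\ge3$, and consider the Hermitian curve
$$f=x^r+x-y^{r+1},\qquad P=\operatorname{conv}\{(1,0),(r,0),(0,r+1)\}.$$
Here $P\subset[0,q-2]^2$ and $2A=r^2-1$.

A nonzero integral form $(a,b)$ takes the values $a$, $ra$ and $(r+1)b$ at the vertices. Considering $a=0$, $|a|=1$ and $|a|\ge2$ in turn shows that $w(P)\ge r$. By (1), $L\le r-1$. The base of $P$ has length $r-1$, so $L=r-1$.

For each $y\in\mathbb F_q^*$, the norm $y^{r+1}$ lies in $\mathbb F_r^*$. The trace equation $x^r+x=y^{r+1}$ therefore has $r$ solutions in $\mathbb F_q$, all nonzero. Hence
$$Z(f)=rn=Ln+(r^2-1)=Ln+2A.$$
Since $r^2-1>2r-1$, this violates (B1). ∎

For $r>21$ this example satisfies the hypothesis of Theorem 3, and $\sqrt q/A\to0$ as $r\to\infty$. So the coefficient $2$ in Theorem 3 cannot be lowered.

*Proof of Theorem 2, part 2.* Put $s=n/4$, an odd integer, and take
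$$f=x^s+y^s+(xy)^{-s}-1,\qquad P=sT_0.$$
A translate of $P$ lies in $[0,2s]^2\subset[0,q-2]^2$. We have $2A=3s^2$ and $w(P)=2s$, and $P$ has a horizontal chord of length $3s/2$. By (1) and Lemma 4, $L=(3s-1)/2$. Thus $q=(8L+7)/3$.

Let $i\in\mathbb F_q$ satisfy $i^2=-1$. Each of the six orderings of $(1,i,-i)$ equals $(x^s,y^s,(xy)^{-s})$ at exactly $s^2$ points of the torus, and these points are zeros of $f$. So
$$Z(f)\ge6s^2=Ln+n/2.$$
For $q\ge29$ we have $n/2>2\sqrt q-1$, so (B1) fails. ∎

## 6. Remarks

**Comparison with [SS].** Either hypothesis of [SS] implies $\sqrt q>A-2L+9/2$. If $w(P)\ge8$, then $A\ge4L$ by (1) and $L\ge6$ by Lemma 6. Hence
$$A-2L+\tfrac92\ge\tfrac43(L+1)+7,$$
and condition (c) holds. If $w(P)\le7$, condition (c) holds for all $q\ge267$. So Theorem 1 contains the theorem of [SS], except possibly when both $w(P)\le7$ and $q<267$.

**An absolute lower bound on $q$ is needed for (B2).** Over $\mathbb F_{13}$, the cubic $x^3+9x^2-x$ is a nonzero fourth power at $x=1,2,3,4,6,8,12$. So $y^4-x^3-9x^2+x$ has at least $28>2\cdot12$ zeros in the torus. Its Newton polygon $P$ is the first triangle of Section 5 with $r=3$. Thus $L=2$ and $q>(L+1)^2$.

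This $P$ has seven lattice points. The sum of an exceptional triangle and a segment has at least seven lattice points and is not a triangle, so it does not fit in $P$. Hence no maximal decomposition has an exceptional summand, and (B2) fails.

**What remains open.** The constant $21$ is not optimized. For $L\le19$, Theorem 1 does not cover the whole finite range $(L+1)^2<q\le441$. Over prime fields, the best slope of a linear threshold lies between $8/3$ and $21$. I do not know whether the condition $pq\ge2\mu^2$ in (b) is needed.
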